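# Probabilities of rare events in product kernel aggregation: Exact prefactors and scaling functions across the phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with a relative error that tends to zero, the probability $P(M,N,t)$ that $N$ clusters remain at time $t=\tau/M$ in product-kernel aggregation of $M$ monomers. The result covers every $1\le N\le M$ and every $\tau>0$, including the non-convex region and all phase boundaries. It follows from an exact dispersion formula, obtained by resumming the divergent generating function of the model. On the line of continuous transitions, the prefactor is $M^{(\tau-4)/6}$ times an explicit Airy scaling function. At the tricritical point it is $M^{-1/4}$ times a quartic integral, and there is a single gel of mass of order $M^{3/4}$, whose distribution we find. Across the first-order line, the probability of a gel is a logistic function of $N$ with a width of order one. No replica continuation or one-gel ansatz is used.

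## I. Introduction

Irreversible merging of clusters governs the growth of aerosols, polymers and networks. The product kernel is the simplest collision rule that produces a gel, and its typical evolution is well understood [1]. The basic quantity describing its atypical evolution is the probability $P(M,N,t)$ that $M$ monomers have become $N$ clusters at time $t$. At fixed $\phi=N/M$ and $\tau=Mt$, it has the form $e^{-Mf(\phi,\tau)+o(M)}$, where $f$ is the large deviation function (LDF).

Goutham, Rajesh, Subashri and Zaboronski [2] expressed $P$ as a coefficient of a divergent series. They noted that the logarithm in this formula and the zeros of the truncated series obstruct a direct asymptotic analysis. Using exponential moments and a replica conjecture instead, they found the convex envelope of $f$ and a tricritical point at $(\phi,\tau)=(1/2,2)$. They later obtained the non-convex LDF, its first-order line and the instantons from a path integral restricted to at most one gel [3].

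The same question arises for Erdős–Rényi graphs. The growth rate of $\langle p^N\rangle$ for real $p>0$ was established by Stepanov [4] and by Bollobás, Grimmett and Janson [5]; see also [6]. Finer results for the ensemble weighted by $p^N$, including its critical scales, are in [7,8]. That ensemble does not reach the non-convex region. Puhalskii [9] proved the large deviation principle for $N$ with the full non-convex LDF, and Ref. [10] treats all cluster sizes jointly. These large deviation results leave the factor $e^{o(M)}$ undetermined. For $N=1$ it was found by Stepanov [11].

In this paper we determine that factor for all $N$. We write $\simeq$ when a ratio tends to one. As an example of the results, for even $M$,

$$
P\Big(M,\frac M2,\frac\tau M\Big)\simeq(\tau e^{1-\tau})^{M/2}\times
\begin{cases}
\pi^{-1/2}F_\tau(0)\,M^{(\tau-4)/6},&\tau<2,\\[2pt]
\pi^{-1}12^{1/4}\,\Gamma(5/4)\,M^{-1/4},&\tau=2,
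\end{cases}\tag{1}
$$

where $F_\tau$ is an explicit positive function. We also find the distribution of the gel mass conditioned on $N$.

The method combines several earlier ideas. Flajolet, Salvy and Schaeffer [12] studied the divergent series of connected graphs through a Gaussian integral with coalescing saddle points. Related Airy asymptotics occur for forests [13] and critical graphs [14]. Extracting an exponentially small contribution from the discontinuity across a cut goes back to Langer and to Bender and Wu [15], and has been applied to lognormal sums [16]. We exclude zeros by a theorem of Thorin [17].

Section II defines the model, and Sec. III derives the dispersion formula. Section IV evaluates its integrand. The main result is proved in Sec. V, and the law of the gel in Sec. VI. Section VII gives closed forms in each part of the phase diagram, and Sec. VIII concludes.

## II. Model and Known Results

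Starting from $M$ monomers, each pair of clusters with masses $m$ and $m'$ merges at rate $mm'$. The clusters at time $t$ are then the components of a random graph with edge probability $1-e^{-t}$. A given partition of the monomers into blocks of sizes $m_1,\dots,m_N$ therefore has probability

$$
e^{-M^2t/2}\prod_i e^{m_i^2t/2}P(m_i,1,t).
$$

Set $g_m=t^{1-m}e^{m^2t/2}P(m,1,t)/m!$. The probability that the masses, listed in random order, are $m_1,\dots,m_N$ is

$$
\mathcal N\prod_{i=1}^N g_{m_i},\qquad \mathcal N=e^{-M\tau/2}\,t^{M-N}\frac{M!}{N!}.\tag{2}
$$

Let $g(z)=\sum_m g_mz^m$, and let $[z^M]$ extract a coefficient. Summing Eq. (2) and using normalization for every $M$ gives

$$
P(M,N,t)=\mathcal N\,[z^M]g(z)^N,\qquad g=t\ln\psi,\qquad \psi(z)=\sum_{n\ge0}\frac{(z/t)^n}{n!}e^{n^2t/2}.\tag{3}
$$

This is the exact formula of Ref. [2]. The series diverge for every $z\neq0$.

We will use the tree functions

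$$
T(z)=\sum_{m\ge1}\frac{m^{m-1}}{m!}z^m,\qquad U=T-\frac{T^2}2=\sum_{m\ge1}\frac{m^{m-2}}{m!}z^m,\qquad \epsilon=1-T .
$$

They converge for $|z|\le1/e$, where $Te^{-T}=z$, $|T|\le1$ and $z\,dU/dz=T$. When an argument is shown, $U(x)$ means $x-x^2/2$.

## III. Dispersion Formula for $P(M,N,t)$

For $\operatorname{Im}z\ge0$, we replace the series $\psi$ by the function

$$
\psi(z)=\int_{\mathbb R+i\pi/2}\frac{dx}{\sqrt{2\pi t}}\exp\Big[\frac{ze^x-x^2/2}{t}\Big].\tag{4}
$$

On the contour, $\operatorname{Re}(ze^x)\le0$. Hence $\psi$ is continuous in the closed upper half-plane and analytic inside it. For $\operatorname{Re}w\le0$, the Taylor remainder of $e^w$ is bounded by the modulus of the first omitted term. The series in Eq. (3) is therefore the asymptotic expansion of Eq. (4) as $z\to0$, uniformly in $\arg z$.

We next show that $\psi$ has no zeros. For $\operatorname{Re}z<0$ the contour can be moved to $\mathbb R$, so $\psi$ is the Laplace transform of a lognormal distribution. Thorin's theorem [17] states that this distribution is a generalized gamma convolution. That is, for $z<0$,

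$$
\ln\psi(z)=Az-\int_0^\infty\ln(1-z/y)\,\mu(dy),
$$

with $A\ge0$ and $\mu$ a positive measure. By analytic continuation, $\psi\ne0$ and $\operatorname{Im}(\psi'/\psi)\ge0$ for $\operatorname{Im}z>0$.

Moving the contour to $\mathbb R+i\pi$ continues $\psi$ across the positive axis. A zero of order $n$ at $y_0>0$ would give $\psi'/\psi\approx n/(z-y_0)$, which has negative imaginary part above the axis. There is thus no such zero, and $g=t\ln\psi$ is well defined in the closed upper half-plane.

Now let $\mathcal F$ be continuous in the closed upper half-plane, analytic inside it, and real on the negative axis, with an asymptotic power series at $0$. Integrate $\mathcal F(z)z^{-M-1}$ around the upper half of the annulus $\delta<|z|<r$, and take the imaginary part. The negative axis contributes nothing. The coefficients of $\mathcal F$ are real, and $\int_0^\pi\cos(k-M)\theta\,d\theta=\pi\delta_{kM}$. The small semicircle therefore contributes $-\pi[z^M]\mathcal F+O(\delta)$. Letting $\delta\to0$ gives the following result.

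**Theorem 1.** *For every such $\mathcal F$ and every $r>0$,*

$$
[z^M]\mathcal F=\frac1\pi\operatorname{Re}\int_0^\pi\frac{\mathcal F(re^{i\theta})}{(re^{i\theta})^M}\,d\theta+\frac1\pi\int_0^r\frac{\operatorname{Im}\mathcal F(y)}{y^{M+1}}\,dy.\tag{5}
$$

*The choice $\mathcal F=\mathcal Ng^N$ gives $P(M,N,t)$ exactly, for all $M$, $N$ and $t>0$.*

We call the two terms the arc and the cut. The choice $\mathcal F=e^{-M\tau/2}t^MM!\,\psi^p$ gives $\langle p^N\rangle$ for every real $p$, without continuation from integers.

## IV. The Generating Function at Small $t$

From now on $M\to\infty$ with $\tau$ in a compact subset of $(0,\infty)$, so that $t\to0$ and $Nt$ is bounded. The letters $C$ and $\eta$ denote positive constants, and $\asymp$ means that a ratio is bounded above and below. The number $K$ is a large constant, sent to infinity after $M$.

### A. The two saddle points

For real $z=y\in(0,1/e)$, the exponent in Eq. (4) has two real saddle points $a=T(y)<1<b$. We parametrize them by their separation $c=b-a>0$:

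$$
a=\frac c{e^c-1},\qquad b=a+c,\qquad y=ae^{-a}=be^{-b},\qquad \Delta=U(a)-U(b)=\frac c2(a+b-2).\tag{6}
$$

Differentiating gives

$$
\frac{d\ln y}{dc}=-\frac{(1-a)(b-1)}c,\qquad \frac{d\Delta}{d\ln y}=-c.\tag{7}
$$

With $\bar c=\min(c,1)$, we have $1-a\asymp\bar c$, $b-1\asymp c$ and $\Delta\asymp c^2\bar c$.

The saddle points merge at $z=1/e$. To describe this we use

$$
B(\xi)=\sqrt\pi\,[\operatorname{Bi}(\xi)+i\operatorname{Ai}(\xi)]=2\sqrt\pi\,e^{i\pi/6}\operatorname{Ai}(\xi e^{2\pi i/3}).
$$

Its zeros lie on the ray $\arg\xi=\pi/3$. For $\operatorname{Im}\xi\le0$, we fix $\ln B$ by requiring $\arg B\to0$ as $\xi\to+\infty$.

Let $\mathbb D=\{|z|\le1/e,\ \operatorname{Im}z\ge0\}$ and $\chi=\psi e^{-U/t}$. Appendix A proves the following estimates, uniformly for $z\in\mathbb D$ in the stated ranges:

$$
\chi=\epsilon^{-1/2}\big[1+O(t|T|/|\epsilon|^3)\big],\qquad |\epsilon|\ge t^{1/3},\tag{8}
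$$

$$
\chi=(2t)^{-1/6}e^{-\epsilon^3/3t}\big[B\big(\epsilon^2/(2t)^{2/3}\big)+o(1)\big],\qquad |\epsilon|\le Kt^{1/3},\tag{9}
$$

$$
\operatorname{Im}\psi(y)=\frac{e^{U(b)/t}}{2\sqrt{b-1}}\Big[1+O\big(\sqrt{t/\bar c^{\,3}}\big)\Big],\qquad c\ge t^{1/3}.\tag{10}
$$

### B. The integrand on the arc

Since $|U|\ge|T|/2$, Eq. (8) gives

$$
g^N=U^N\epsilon^{-Nt/(2U)}\big[1+O(t/|\epsilon|^3)\big],\qquad|\epsilon|\ge Kt^{1/3}.\tag{11}
$$

Near $z=1/e$, put $z=e^{-1-u}$ and $\xi=2u/(2t)^{2/3}$. Then $u=\epsilon^2/2+\epsilon^3/3+O(\epsilon^4)$, so $U-\epsilon^3/3=1/2-u+O(\epsilon^4)$. Equation (9) gives

$$
g^Nz^{-M}\simeq2^{-N}e^M\,e^{-(2N-M)u}\big[(2t)^{-1/6}B(\xi)\big]^{2Nt},\qquad|\epsilon|\le Kt^{1/3}.\tag{12}
$$

The branch is fixed by matching with Eq. (8) on the real axis. Because $2U=1-\epsilon^2$, Eqs. (11) and (12) imply, throughout $\mathbb D$,

$$
|g|^N\le C|U|^N\max(|\epsilon|,t^{1/3})^{-Nt}.\tag{13}
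$$

We also need the decay of $|U|$ along the arc. Let $T_0,\epsilon_0,U_0$ be the values at $z=r\le1/e$. At $z=re^{i\theta}$, the ratio $U/U_0$ is the characteristic function of the distribution $p_m=m^{m-2}r^m/(m!\,U_0)$. Hence

$$
1-|U/U_0|^2\ge2p_1\sum_mp_m[1-\cos(m-1)\theta].
$$

Here $p_1\ge1/e$ and $p_2\ge\eta T_0$. If $T_0\le1/2$, we keep only $m=2$. Otherwise we keep all $m-1\le\min(\epsilon_0^{-2},\pi/\theta)$, for which $p_m\ge\eta m^{-5/2}$. In both cases,

$$
|U/U_0|^N\le\exp\Big[-\frac{\eta NT_0\theta^2}{\epsilon_0+\sqrt\theta}\Big],\qquad0\le\theta\le\pi.\tag{14}
$$

### C. The integrand on the cut

For $c\ge Kt^{1/3}$, Eq. (8) shows that $\arg\psi$ is small. Dividing Eq. (10) by $|\psi|$ gives

$$
\operatorname{Im}g(y)=\frac t2\sqrt{\frac{1-a}{b-1}}\;e^{-\Delta/t}\big[1+O(K^{-3/2})\big].\tag{15}
$$

Thus $0<N\arg g\le Ce^{c-\Delta/t}=O(e^{-\eta K^3})$, and we may linearize the sine in $\operatorname{Im}g^N=|g|^N\sin(N\arg g)$. By Eqs. (7), (11) and (15), the contribution of this part of the cut to $P$ has the positive density

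$$
\frac{\mathcal N}{\pi}\frac{\operatorname{Im}g^N}{y^{M+1}}\Big|\frac{dy}{dc}\Big|=\rho(c)\big[1+O(K^{-3/2})+o(1)\big],\tag{16}
$$

where

$$
\rho(c)=\frac{\mathcal N}{2\pi}\,\frac qc\,(1-a)^{(3-q)/2}(b-1)^{1/2}e^{MS(c)},\qquad q=\frac{\phi\tau}{U(a)},\qquad S=\phi\ln U(a)-\ln y-\frac\Delta\tau .\tag{17}
$$

From Eq. (7),

$$
S'(c)=w(c)[\Phi(c)-\phi],\qquad \Phi(c)=\Big(1-\frac c\tau\Big)\Big(1-\frac a2\Big),\qquad w=\frac{(1-a)(b-1)}{c(1-a/2)}.\tag{18}
$$

We have $w\asymp\bar c$, and $w\simeq c/2$ as $c\to0$. Since $1/2\le1-a/2\le1/2+c/4$,

$$
\Phi(c)\le\frac12+\frac{\tau-2}{4\tau}\,c\qquad(c\ge0),\tag{19}
$$

with equality up to $O(c^2)$.

Finally, define the scale $\Xi=\mathcal N2^{-N}e^Mt^{(2-Nt)/3}$ and write $c=\gamma t^{1/3}$. As $e^{MS(0)}=2^{-N}e^M$,

$$
\rho\,dc\asymp\phi\,\Xi\,\gamma^{1-Nt}e^{M[S(c)-S(0)]}d\gamma\quad(c\le1),\qquad \rho\le C\mathcal Ne^{c+MS(c)}\quad(c\ge1).\tag{20}
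$$

## V. Asymptotic Form of $P(M,N,t)$

We measure the distance from $\phi=1/2$ by $\lambda=(2N-M)/M^{2/3}$. Define

$$
\Pi=e^{-M\tau/2}\frac{(M\tau/2)^{M-N}}{(M-N)!},\qquad G(c_0)=\int_{c_0}^\infty\rho(c)\,dc .
$$

For $\phi>1/2$, let $c_\phi$ solve $a(c_\phi)=2(1-\phi)$, and let

$$
P_{\rm sol}=\Pi\,(2\phi-1)^{(1-q_0)/2},\qquad q_0=\frac\tau{2(1-\phi)}.\tag{21}
$$

At $\phi=1$ we take the limits $P_{\rm sol}=\Pi e^{\tau/2}$ and $c_\phi=\infty$. The critical scaling function is

$$
F_\tau(\lambda)=\sqrt\pi\,2^{(1-\tau)/6}\tau^{(4-\tau)/6}e^{\lambda^3/6}J_\tau(\kappa),\qquad\kappa=\lambda(\tau^2/2)^{1/3},\tag{22}
$$

$$
J_\tau(\kappa)=\frac1\pi\operatorname{Re}\int_0^\infty B(-is)^\tau e^{i\kappa s}\,ds+\frac1\pi\int_0^\infty\operatorname{Im}\big[B(\xi)^\tau\big]e^{-\kappa\xi}\,d\xi.\tag{23}
$$

The first integral always converges. In the second, $\operatorname{Im}B^\tau\asymp\xi^{-\tau/4}e^{2(\tau-2)\xi^{3/2}/3}$ at large $\xi$. It converges for $\tau<2$, and for $\tau=2$ with $\kappa>0$.

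**Theorem 2.** *Let $M\to\infty$ with $1\le N\le M$, $\tau\to\tau_0\in(0,\infty)$ and $\lambda\to\lambda_0\in[-\infty,\infty]$.*

*(i) If $\lambda_0=+\infty$, then $P\simeq P_{\rm sol}+G(c_\phi)$.*

*(ii) If $\lambda_0$ is finite and $\tau_0<2$, then $P\simeq P_{\rm crit}\equiv\Pi\,M^{(\tau-1)/6}F_{\tau_0}(\lambda_0)$.*

*(iii) If $0<\lambda_0<\infty$ and $\tau_0=2$, then $P\simeq P_{\rm crit}+G(c_1)$, where $c_1=t^{1/3}(|\tau-2|+t^{1/3})^{-1/2}$.*

*(iv) In all other cases, $P\simeq G(t^{1/3})$.*

*In (ii) and (iii), $F_{\tau_0}(\lambda_0)>0$.*

Every sequence with $\tau$ in a compact subset of $(0,\infty)$ has a subsequence along which these limits exist. The four cases therefore leave no crossover region uncovered.

### A. Case (i)

Choose $r$ so that $T_0=2(1-\phi)$. Then $\epsilon_0=2\phi-1\gg t^{1/3}$. Equation (16) applies to the entire cut with $K$ arbitrarily large, so the cut contributes $G(c_\phi)[1+o(1)]$. On the arc, $|\epsilon|\ge\epsilon_0$ and Eq. (11) applies.

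Put $j=M-N$, and suppose first that $j\to\infty$. Then $j\epsilon_0^3\to\infty$, since either $j\ge M/4$ or $\epsilon_0\ge1/2$. A sum of $N$ independent variables with law $p_m$ has mean $M$ and variance $V=j/(\phi\epsilon_0)$. Each variable has third absolute central moment $O(T_0\epsilon_0^{-3})$. The Lyapunov ratio is therefore $O[(j\epsilon_0^3)^{-1/2}]$, and at $\theta=s/\sqrt V$,

$$
(U/U_0)^Ne^{-iM\theta}\to e^{-s^2/2}.
$$

At fixed $s$, $|\epsilon-\epsilon_0|\le\theta/\epsilon_0=o(\epsilon_0)$. Hence $\epsilon^{-Nt/(2U)}\simeq\epsilon_0^{-q_0/2}$. Equations (13) and (14) provide the dominating function $C\exp[-\eta s^2/(1+\sqrt s)]$. The arc thus contributes

$$
[1+o(1)]\,\frac{\mathcal NU_0^Nr^{-M}\epsilon_0^{-q_0/2}}{\sqrt{2\pi V}}\simeq P_{\rm sol},\tag{24}
$$

where the last step is Stirling's formula.

If $j\ge1$ is fixed, then $r\simeq2j/M$ and $g^Nz^{-M}\simeq e^{\tau/2}z^{-j}e^{Mz/2}$ on the arc. This again gives $P_{\rm sol}$. For $j=0$, $P=e^{-(M-1)\tau/2}=P_{\rm sol}$ exactly. Passing to subsequences proves (i).

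### B. Cases (ii) and (iii)

In all remaining cases we take $r=1/e$. We call the arc together with the segment $c\le Kt^{1/3}$ the inner part of the contour.

Let $\lambda_0$ be finite. Then $(2Nt-\tau)\ln t\to0$ and $(2N-M)u=\kappa\xi$. On the arc, $\xi=-is$. We apply Eq. (12), using Eqs. (13) and (14) for domination. The inner part contributes

$$
\Xi\,\big[2^{-(2+\tau)/6}J^{(K)}_\tau(\kappa)+o(1)\big],\tag{25}
$$

where $J^{(K)}$ is Eq. (23) with the second integral stopped at $\xi=(K^3/16)^{2/3}$.

If $\tau_0<2$, Eqs. (18) and (19) give $M[S(c)-S(0)]\le C\gamma^2-\eta Mc^2\bar c$. By Eq. (20), $\limsup_MG(Kt^{1/3})/\Xi\to0$ as $K\to\infty$. With $\kappa_0=\lim\kappa$, it follows that

$$
P/\Xi\to2^{-(2+\tau_0)/6}J_{\tau_0}(\kappa_0).\tag{26}
$$

Equation (26) also holds when $\tau\equiv2$ and $\lambda_0>0$. In that case the same equations give $M[S(c)-S(0)]\le-\eta M^{2/3}c\bar c$.

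In case (iii) we have $c_1\to0$, $c_1/t^{1/3}\to\infty$ and $(\tau-2)c_1/t^{1/3}\to0$. Equation (19) then gives $M[S(c)-S(0)]\le-\eta\gamma^2$ for $c\le c_1$. The range $Kt^{1/3}\le c\le c_1$ is again negligible relative to $\Xi$ as $K\to\infty$. The range $c\ge c_1$ contributes $G(c_1)[1+o(1)]$.

For bounded $\lambda$, Stirling's formula gives

$$
\mathcal N2^{-N}e^M\simeq\Pi\sqrt{2\pi M}\,e^{\lambda^3/6}.\tag{27}
$$

This turns Eq. (25), in the limit $K\to\infty$, into $P_{\rm crit}+o(\Xi)$.

To obtain a relative error, we must show that $J>0$. Equation (26) already gives $J\ge0$. For even $N$, consider the sum of non-negative terms

$$
[z^M]g^N=\sum_m\big([z^m]g^{N/2}\big)\big([z^{M-m}]g^{N/2}\big).
$$

Fix $\tau$, and apply Eq. (26) to the left side and to both factors with $m=N+O(M^{2/3})$. Fatou's lemma yields

$$
J_\tau(\kappa)\ge\int_{\mathbb R} J_{\tau/2}(x)J_{\tau/2}(\kappa-x)\,dx .
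$$

By Eq. (23), $J_{\tau/2}$ is real analytic. It is not identically zero: as $x\to-\infty$, its first term is bounded and its second tends to $+\infty$. It is therefore positive outside a discrete set, so $J_\tau(\kappa)>0$. This proves (ii) and (iii).

### C. Case (iv)

By Eq. (16), it suffices to show at fixed $K$ that the inner part and $\int_{t^{1/3}}^{Kt^{1/3}}\rho\,dc$ are both $o(G(Kt^{1/3}))$.

If $\lambda_0$ is finite, both are $O(\Xi)$. At fixed $\gamma$, Eq. (18) gives

$$
M[S(c)-S(0)]\to-\lambda_0\tau_0^{2/3}\gamma^2/8+(\tau_0-2)\gamma^3/24 .
$$

Here either $\tau_0>2$, or $\tau_0=2$ and $\lambda_0\le0$. The limiting integrand in Eq. (20) is then not integrable at infinity. Fatou's lemma gives $G(Kt^{1/3})/\Xi\to\infty$.

If $\lambda_0=-\infty$, put $\Lambda=|\lambda|\tau^{2/3}K^2/8$. For $\gamma\le3K$,

$$
M[S(c)-S(0)]=[1+o(1)]\Lambda\gamma^2/K^2+O(1).
$$

The interval $2K\le\gamma\le3K$ gives $G(Kt^{1/3})\ge\eta\phi\,\Xi e^{3\Lambda}$. By Eqs. (12)–(14) and (20), the two other quantities are at most $C\Xi(\phi^{-2/3}+e^{2\Lambda})$. The ratio is $O(\phi^{-5/3}e^{-\Lambda})$. It tends to zero because $\phi\ge1/M$, and either $\phi\ge1/4$ or $|\lambda|\ge M^{1/3}/2$. This completes the proof of Theorem 2.

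All bounds on the arc and the inner segment were bounds on the modulus of the integrand. In each of the four cases, the integral of this modulus over those parts is therefore $O(P)$ at fixed $K$. We use this in the next section.

## VI. Mass of the Gel

The variable $c$ has a physical meaning: $c/t$ is the mass of the gel.

To state this, fix a mass scale $L\gg M^{2/3}$. Each formula in Theorem 2 defines a probability distribution $\nu_M$ on $[0,\infty)$. The term $P_{\rm sol}$ or $P_{\rm crit}$, if present, is placed at $x=0$. The weight $\rho(c)\,dc$ in $G$, if present, is placed at $x=c/(tL)$. The total is then normalized to one.

**Theorem 3.** *Suppose that $\nu_M$ converges weakly to a probability distribution $\nu$. Conditioned on $N$ clusters at time $t$, the largest mass divided by $L$ converges in distribution to $\nu$. The second largest mass divided by $L$ tends to zero in probability.*

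To prove this, set $\sigma=1/L$ and $h_k(x)=e^{-kx}(1-e^{-x})^2$ for integers $k\ge0$. The second difference

$$
D_kg(z)=g(ze^{-k\sigma})-2g(ze^{-(k+1)\sigma})+g(ze^{-(k+2)\sigma})
$$

has coefficients $g_mh_k(\sigma m)$. By Eq. (2), the conditional averages satisfy

$$
P\Big\langle\sum_ih_k(\sigma m_i)\Big\rangle=\mathcal N\,[z^M]\,Ng^{N-1}D_kg,\tag{28}
$$

$$
P\Big\langle\sum_{i\ne l}h_0(\sigma m_i)h_0(\sigma m_l)\Big\rangle=\mathcal N\,[z^M]\,N(N-1)g^{N-2}(D_0g)^2.\tag{29}
$$

Theorem 1 applies to both right-hand sides.

We first show that $ND_kg/g\to0$ uniformly on $\mathbb D\setminus\{0\}$. Write $g=U+t\ln\chi$, and note that $|g|\asymp|z|$. The series for $U$ gives $|D_kU|\le C|z|\sigma^{3/2}=o(t|z|)$. The series for $T$ gives

$$
|T(ze^{-k\sigma})-T(z)|\le C|z|\sigma^{1/2}=o(|z|t^{1/3}).
$$

By Eq. (8), $|D_k\ln\chi|\le|z|[O(K^{-3})+o(1)]$ for $|\epsilon|\ge Kt^{1/3}$. By Eq. (9), it is $o(1)$ in the remaining region. This proves the claim. The arc and the inner segment consequently contribute $o(P)$ to Eqs. (28) and (29).

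On the rest of the cut, replacing $y$ by $ye^{-k\sigma}$ changes $c$ by $O(\sigma/\bar c)=o(\bar c)$. Equations (7) and (15) then give

$$
\frac{\operatorname{Im}g(ye^{-k\sigma})}{\operatorname{Im}g(y)}=e^{-k\sigma c/t}+O(K^{-3/2})+o(1).
$$

Now write

$$
\operatorname{Im}(g^{N-1}D_kg)=\operatorname{Re}g^{N-1}\operatorname{Im}D_kg+\operatorname{Im}g^{N-1}\operatorname{Re}D_kg .
$$

After multiplication by $N$, the first term equals $[h_k(\sigma c/t)+O(K^{-3/2})+o(1)]\operatorname{Im}g^N$. The second is $o(\operatorname{Im}g^N)$ by the claim. Hence the average in Eq. (28) tends to $\int h_k\,d\nu$. In Eq. (29), every term of the imaginary part retains at least one factor bounded by $|ND_0g/g|$. That average tends to zero.

Polynomials in $e^{-x}$ are dense in $C[0,\infty]$. For each continuity point $x>0$ of $\nu$, the mean number of clusters heavier than $xL$ therefore tends to $\nu((x,\infty))$. The mean number of pairs of such clusters tends to zero. Theorem 3 follows.

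## VII. Closed Forms across the Phase Diagram

### A. The sol and gel phases

The function $a(c)$ is decreasing and convex. Hence $\Phi$ is strictly concave on $[0,\tau]$ and negative beyond it, with $\Phi(0)=1/2$ and $\Phi'(0)=(\tau-2)/4\tau$. Let $c_*$ be the largest positive root of $\Phi(c)=\phi$, when one exists. If this root is simple, it is the only interior maximum of $S$. By Laplace's method it contributes

$$
P_{\rm gel}=\mathcal Ne^{MS}\,q\,(1-a)^{1-q/2}\sqrt{\frac{1-a/2}{2\pi M\,c\,|\Phi'(c)|}}\;\Bigg|_{c=c_*}\tag{30}
$$

to $G$.

For $\phi>1/2$, the exponent of the arc is $S_{\rm sol}=\phi\ln U_0-\ln r$. The endpoint of the cut has the smaller exponent $S(c_\phi)=S_{\rm sol}-\Delta(c_\phi)/\tau$, and $S$ is decreasing there. Only the maximum at $c_*$ can compete with the arc.

For $\tau\le2$ there is no such maximum when $\phi>1/2$, and we set $\phi_c=1/2$. For $\tau>2$, the difference $S(c_*)-S_{\rm sol}$ is positive at $\phi=1/2$ and negative at $\phi=\max\Phi$. Its $\phi$-derivative is $\ln[U(a(c_*))/U_0]$, which is negative because $c_*>c_\phi$. It therefore vanishes at a unique $\phi_c(\tau)$, the first-order line of Ref. [3].

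If $(\phi,\tau)\to(\phi_0,\tau_0)$, Theorem 2 gives

$$
P\simeq\begin{cases}
P_{\rm gel},&0\le\phi_0<\phi_c(\tau_0),\\
P_{\rm sol},&\phi_c(\tau_0)<\phi_0\le1,\\
P_{\rm sol}+P_{\rm gel},&\phi_0=\phi_c(\tau_0),\ \tau_0>2.
\end{cases}\tag{31}
$$

This includes the whole non-convex region.

### B. The first-order line

Fix $\tau>2$, and let $N=M\phi_c+n$ with $n$ bounded. Equations (24) and (30) give $P_{\rm gel}/P_{\rm sol}\simeq R\,(q_0/q)^n$, where

$$
R=q\,(1-a)^{1-q/2}(2\phi_c-1)^{(q_0-1)/2}\sqrt{\frac{(1-\phi_c)(1-a/2)}{\phi_c\,c_*|\Phi'(c_*)|}} .
$$

All quantities are evaluated at $\phi_c$ and $c_*$, and $q>q_0$. Apply Theorem 3 with $L=M$. A single gel of mass $[1+o(1)]Mc_*/\tau$ is present with conditional probability

$$
\frac1{1+R^{-1}(q/q_0)^n}+o(1).\tag{32}
$$

Otherwise all masses are $o(M)$. A change of order one in $N$ thus changes the probability of a macroscopic gel by an amount of order one.

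### C. The critical line

For $\tau<2$, the transition is rounded over a window $|N-M/2|=O(M^{2/3})$. Inside it,

$$
P\simeq\Pi\,M^{(\tau-1)/6}F_\tau(\lambda).\tag{33}
$$

At $N=M/2$, we have $\Pi\simeq(\pi M)^{-1/2}(\tau e^{1-\tau})^{M/2}$, which gives the first line of Eq. (1). The power of $M$ varies continuously along the line. It takes the Gaussian value $-1/2$ only at the typical gel point $\tau=1$.

### D. The tricritical point

Let $\alpha=(2N-M)/\sqrt M$ and $\beta=(\tau-2)M^{1/4}$ tend to finite limits. Then $\lambda\to0$, and case (iv) applies. Expanding Eq. (18),

$$
\Phi(c)=\frac12+\frac{\tau-2}{4\tau}c-\Big(\frac1{24}+\frac1{4\tau}\Big)c^2+O(c^3).
$$

With $c=\tau xM^{-1/4}$, this gives

$$
M[S(c)-S(0)]\to-\frac{\alpha x^2}2+\frac{\beta x^3}6-\frac{x^4}3 .
$$

The factor $(q/c)(1-a)^{(3-q)/2}(b-1)^{1/2}$ in Eq. (17) tends to one, and it is bounded on $t^{1/3}\le c\le1$. On this range, strict concavity of $\Phi$ bounds the exponent by $C(x^2+x^3)-\eta x^4$. The range $c\ge1$ is exponentially smaller. Dominated convergence and Eq. (27) yield

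$$
P\simeq\Pi\,M^{1/4}\sqrt{\frac2\pi}\int_0^\infty\exp\Big(-\frac{\alpha x^2}2+\frac{\beta x^3}6-\frac{x^4}3\Big)dx.\tag{34}
$$

At $\alpha=\beta=0$ the integral equals $3^{1/4}\Gamma(5/4)$, which gives the second line of Eq. (1).

By Theorem 3 with $L=M^{3/4}$, exactly one cluster has mass of order $M^{3/4}$. The limiting density of its scaled mass $x$ is the normalized integrand of Eq. (34).

### E. Consistency checks

(i) *The LDF.* The exponential order of Eq. (31) is
$$f=\tau/2+\phi\ln\phi+(1-\phi)(1-\ln\tau)-S,$$
with $S=S(c_*)$ or $S_{\rm sol}$. This is the LDF of Refs. [3,9], with gel fraction $c_*/\tau$.

(ii) *One cluster.* For $N=1$, we have $c_*=\tau+O(1/M)$. Equation (30) reduces to Stepanov's formula [11],
$$P(M,1,t)\simeq\Big(1-\frac\tau{e^\tau-1}\Big)(1-e^{-\tau})^M.$$

(iii) *Typical fluctuations.* At the typical value of $\phi$ for $\tau>1$, we have $b=\tau$ and $q=1$. Equation (30) becomes $(2\pi Mv)^{-1/2}$, where $v=x(1-x)+\tau(1-x)^2/2$ and $x=c_*/\tau$. This $v$ is the variance in the central limit theorem of Ref. [9].

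(iv) *The typical gel point.* For $\tau=1$ and $\kappa<0$, rotate the first ray in Eq. (23) onto the negative axis. This gives $J_1=\pi^{-1/2}\int_{\mathbb R}\operatorname{Ai}(\xi)e^{-\kappa\xi}d\xi=\pi^{-1/2}e^{-\kappa^3/3}$. By analyticity $F_1\equiv1$, which matches Eq. (21) at $q_0=1$.

## VIII. Summary and Discussion

We replaced the divergent generating function of product-kernel aggregation by a function without zeros, and wrote $P(M,N,t)$ exactly as an arc integral plus a cut integral. Asymptotically, the arc describes the sol, while the position on the cut measures the mass of the gel. This determines $P$ up to a factor $1+o(1)$ for every $N$. It also shows that there is at most one gel on each scale above $M^{2/3}$.

The three kinds of phase boundary differ in ways that the LDF does not resolve:

| Boundary | Window in $N$ | Prefactor | Scaling form |
|---|---|---|---|
| Critical line, $\tau<2$ | $M^{2/3}$ | $M^{(\tau-4)/6}$ | Airy integral, Eq. (33) |
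| Tricritical point | $M^{1/2}$ | $M^{-1/4}$ | Quartic integral, Eq. (34) |
| First-order line, $\tau>2$ | $1$ | $M^{-1/2}$ | Logistic law, Eq. (32) |

As $\tau\to2$ along the critical line, the exponent tends to $-1/3$, whereas at $\tau=2$ it is $-1/4$. The jump comes from the divergence of the cut integral in Eq. (23), which moves the dominant mass scale from $M^{2/3}$ to $M^{3/4}$.

Our asymptotic results assume that $\tau$ stays bounded away from $0$ and $\infty$, and we have not given convergence rates. Equation (5) holds for all $t>0$, so it is a natural starting point for removing both restrictions. Polydisperse initial conditions and fluctuations around the instantons of Ref. [3] are not treated here.

## Appendix A: Uniform estimates for $\psi$

We prove Eqs. (8)–(10) using explicit contours. Define

$$
E_2(v)=e^v-1-v=v^2\!\int_0^1\!(1-s)e^{sv}ds,\qquad E_3(v)=E_2-\frac{v^2}2=\frac{v^3}2\!\int_0^1\!(1-s)^2e^{sv}ds.\tag{A1}
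$$

The substitution $x=T+v$ in Eq. (4) gives

$$
\chi=\int_\Gamma\frac{dv}{\sqrt{2\pi t}}\,e^{\Omega(v)/t},\qquad \Omega=TE_2-\frac{v^2}2=-\frac{\epsilon v^2}2+TE_3 .
$$

The contour $\Gamma$ may begin at $-\infty$ at any height. It may end at $+\infty$ at any height with $\pi/2\le\arg T+\operatorname{Im}v\le3\pi/2$.

On $\mathbb D$ we have $\operatorname{Im}T\ge0$ and $|T|\le e^{-\operatorname{Re}\epsilon}$. Since $e^{-2x}\le(1-x)^2+x^2$ for $x\ge0$, it follows that $\operatorname{Im}T\le\operatorname{Re}\epsilon$. Thus $-\pi/4\le\arg\epsilon\le0$.

*Choice of contour.* If $\operatorname{Re}T<0$, take $\Gamma=\mathbb R$. There $E_2\ge0$, so $\operatorname{Re}\Omega\le-v^2/2$.

If $\operatorname{Re}T\ge0$, let $\Gamma$ follow the negative axis to $0$, then the ray $\arg v=\pi/5$ up to height $\pi/2$, and then the horizontal line to $+\infty$. On the slanted part, the two integrands in Eq. (A1), including their prefactors, have arguments in $[2\pi/5,9\pi/10]$ and $[3\pi/5,11\pi/10]$. On the horizontal part, $v=x+i\pi/2$ with $x>2$, and $E_2=-1-x+i(e^x-\pi/2)$. On all three parts, therefore,

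$$
\operatorname{Im}E_2\ge0,\qquad\operatorname{Re}E_3\le-\eta\min(|v|^2,|v|^3),\qquad0\le\arg v^2\le2\pi/5 .
$$

These inequalities imply

$$
\operatorname{Re}\Omega\le-\tfrac12\operatorname{Re}\epsilon\operatorname{Re}v^2+\operatorname{Re}T\operatorname{Re}E_3\le-\eta|\epsilon||v|^2-\eta\operatorname{Re}T\,\min(|v|^2,|v|^3).\tag{A2}
$$

For either contour, both $\operatorname{Re}\Omega$ and $\operatorname{Re}(-\epsilon v^2/2)$ are at most $-\eta|\epsilon||v|^2$.

*Proof of Eq. (8).* Expand the integrand to first order in $TE_3/t$. The first two terms integrate exactly to

$$
\epsilon^{-1/2}\Big[1+\frac Tt\Big(e^{t/2\epsilon}-1-\frac t{2\epsilon}\Big)\Big].
$$

The remainder of the integrand is at most $|T|^2t^{-2}|v|^6e^{2|v|}e^{-\eta|\epsilon||v|^2/t}$. It contributes $O(|T|^2t|\epsilon|^{-7/2})$ to $\chi$. This proves Eq. (8).

*Proof of Eq. (9).* Put $\epsilon=t^{1/3}\hat\epsilon$ and $v=t^{1/3}\hat v$. By Eq. (A2), the region $|v|\ge1$ is exponentially small, and dominated convergence applies to the rest. Uniformly for $|\hat\epsilon|\le K$,

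$$
\sqrt{2\pi}\,t^{1/6}\chi=\int_{-\infty}^{\infty e^{i\pi/5}}e^{-\hat\epsilon\hat v^2/2+\hat v^3/6}\,d\hat v+o(1).
$$

The substitution $\hat v=\hat\epsilon+2^{1/3}s$ turns the exponent into $s^3/3-\xi s-\hat\epsilon^3/3$, with $\xi=2^{-2/3}\hat\epsilon^2$. The standard Airy integral

$$
\int_{-\infty}^{\infty e^{i\pi/3}}e^{s^3/3-\xi s}ds=\pi[\operatorname{Bi}(\xi)+i\operatorname{Ai}(\xi)]
$$

gives Eq. (9).

*Proof of Eq. (10).* For real $y$, run the contour in Eq. (4) along the real axis up to $x=b$. This part is real. Then put $x=b+v$, follow $\arg v=\pi/3$ up to height $\pi/2$, and continue horizontally. The exponent is $[U(b)+\Omega_b]/t$, where

$$
\Omega_b=(b-1)E_2+E_3=(b-1)v^2/2+bE_3 .
$$

On the slanted part, the arguments in Eq. (A1) lie in $[2\pi/3,7\pi/6]$ and $[\pi,3\pi/2]$. Hence $\operatorname{Re}\Omega_b\le-\eta(b-1)|v|^2$. Replacing $\Omega_b$ there by $(b-1)v^2/2$ changes the integral by $O(bt/(b-1)^2)$.

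On the horizontal part, $\operatorname{Re}v\ge\pi/(2\sqrt3)$, so $\operatorname{Re}E_3<0$ and $\operatorname{Re}\Omega_b\le-(b-1)(1+\operatorname{Re}v)$. This part and the Gaussian tail are smaller than the preceding error. Thus

$$
\int e^{\Omega_b/t}dv=i\sqrt{\frac{\pi t}{2(b-1)}}\,\Big[1+O\Big(\frac{b\sqrt t}{(b-1)^{3/2}}\Big)\Big],
$$

which gives Eq. (10).
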